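\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{geometry}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathcal{R}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hr}{\hookrightarrow}

\begin{document}
\title[Mixed norm spaces with an arbitrary inner norm]{Optimal rearrangement invariant embeddings of mixed norm spaces with an arbitrary inner norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the embedding of a mixed norm space $\R(X,Y)$ into a rearrangement invariant (r.i.) space $Z$, for arbitrary r.i. spaces $X$, $Y$ and $Z$, and we determine the optimal domain and the optimal range. Clavero and Soria treated the case $Y=L^\infty$. The answer depends on $Y$ exactly through the intersection of the Orlicz spaces containing it. We compute the optimal range for all pairs of Lorentz spaces; for $\R(L^{p,\infty},L^p)$ it is the grand Lebesgue space $L^{p)}$.
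\end{abstract}
\maketitle

\section{Introduction}

A function on the cube $I^n$ lies in the mixed norm space $\R(X,Y)$ when, in each coordinate direction, the $Y$-norms of its linear sections form a function of $X$ (see Definition~\ref{def:mixed}). Gagliardo \cite{Ga} and Nirenberg \cite{Ni} used $\R(L^1,L^\infty)$ to prove the Sobolev inequality for $p=1$, and Fournier \cite{Fo} sharpened their estimate to
\begin{equation}\label{eq:fournier}
\R(L^1,L^\infty)\hr L^{n',1}(I^n).
\end{equation}
Versions of \eqref{eq:fournier} with other Lebesgue exponents go back to Blei and Fournier \cite{BF} and Milman \cite{Mi}; see also \cite{DM}. Algervik and Kolyada \cite{AK} found embeddings with a mixed norm on both sides, such as
\begin{equation}\label{eq:AK}
\R(L^1,L^\infty)\hr\R(L^{(n-1)',1},L^1).
\end{equation}
Inner norms outside the Lebesgue scale behave less simply. For example, Kolyada \cite{Ko} showed, in the plane, that $\R(L^{p,q},L^{p,q})$ is not contained in $L^{p,q}$ if $p\neq q$.

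The work closest to ours is that of Clavero and Soria \cite{CS}, who allowed any rearrangement invariant (r.i.) outer norm. They proved \cite[Theorem 5.1]{CS} that
\begin{equation}\label{eq:CS}
\R(X,L^\infty)\hr Z(I^n)\iff \|h^*(t^{1/n'})\|_Z\lesssim\|h\|_X,\quad h\in X.
\end{equation}
They also found the smallest $Z$ for a given $X$ and, under the Boyd index condition $\overline\alpha_Z<1/n'$, the largest $X$ for a given $Z$. Applications to Sobolev embeddings appear in \cite{CS2}. In these results the inner space is $L^\infty$, so that only the projections of the level sets matter and radial functions are extremal.

Here we solve the same three problems for all r.i. spaces $X$, $Y$ and $Z$, with no condition on indices.

Section~\ref{sec:prel} contains background material. In Section~\ref{sec:mixed} we introduce the space $\hY$, which is the intersection of the Orlicz spaces containing $Y$, and a sublinear operator $T_{\hY}$ on functions of one variable. Our main result, Theorem~\ref{thm:main}, says that the elements of $\R(X,Y)$ and the functions $g$ on $(0,1)$ with $T_{\hY}g\in X$ have the same distribution functions, up to factors depending only on $n$. One half of it uses the Loomis--Whitney inequality, as do \cite{Fo,CS}. The other half requires a replacement for radial functions: we construct a function with a prescribed distribution whose sections are controlled in all $n$ directions at once.

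Section~\ref{sec:between} applies this to the embeddings $\R(X,Y)\hr\R(W,L^1)$. Theorem~\ref{thm:between} characterizes them and gives the smallest $W$. The case $Y=L^\infty$, which includes \eqref{eq:AK}, is \cite[Theorem 4.12]{CS}.

In Section~\ref{sec:fournier} we obtain the general form of \eqref{eq:CS}:
\[
\R(X,Y)\hr Z(I^n)\iff \|g\|_Z\lesssim\|T_{\hY}g\|_X\ \text{ for all measurable $g$ on $(0,1)$}
\]
(Theorem~\ref{thm:reduction}). Theorems~\ref{thm:domain} and \ref{thm:range} describe the optimal domain and the optimal range by duality. We then find the range in closed form when the Boyd indices of $X$ and $Y$ are separated (Theorem~\ref{thm:separated}), and for every pair of Lorentz spaces (Corollary~\ref{cor:lorentz} and Theorem~\ref{thm:critical}). The last result identifies the space that must replace $L^{p,q}$ in Kolyada's example. It also shows that the optimal range of $\R(L^{p,\infty},L^p)$ is the grand Lebesgue space $L^{p)}$.

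Throughout, $n\ge2$, $n'=n/(n-1)$ and $x_+=\max(x,0)$. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions involved, and $A\approx B$ if also $B\lesssim A$. Continuous inclusions are denoted by $\hr$.

\section{Preliminaries}\label{sec:prel}

The facts quoted in this section can be found in \cite[Chapters I--III]{BS}. Let $I=(0,1)$. For a measurable function $f$ on $I^m$ we put $\lambda_f(\tau)=|\{|f|>\tau\}|$, we denote by $f^*$ its decreasing rearrangement, and we set $f^{**}(t)=t^{-1}\int_0^tf^*$. Thus $f^*(t)>\tau$ if and only if $t<\lambda_f(\tau)$. By Ryff's theorem, $|f|=f^*\circ\sigma$ a.e. for some measure preserving map $\sigma:I^m\to I$. Functions on $I$ are extended by zero.

An r.i. space is a rearrangement invariant Banach function space in the sense of \cite{BS}; in particular it has the Fatou property. We use the same letter for an r.i. space on $I^m$ and for its representation space on $I$. The associate space $X'$ satisfies $X''=X$ and
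\[
\|f\|_X=\sup_{\|w\|_{X'}\le1}\int_0^1f^*w^*,\qquad\text{where}\quad \int_0^1f^*w^*=\sup_{v^*=w^*}\int|fv|.
\]
The fundamental function $\varphi_X(t)=\|\chi_{(0,t)}\|_X$ is nondecreasing, $\varphi_X(t)/t$ is nonincreasing, and
\begin{equation}\label{eq:marc}
\varphi_X(t)f^{**}(t)\le\|f\|_X,\qquad 0<t\le1.
\end{equation}
Since $tf^{**}(t)=\min_{\tau\ge0}\bigl(t\tau+\int(|f|-\tau)_+\bigr)$, the Hardy--Littlewood--P\'olya principle gives
\begin{equation}\label{eq:HLP}
\int(|f|-\tau)_+\le\int(|g|-\tau)_+\ \text{ for all }\tau\ge0\ \Longrightarrow\ \|f\|_X\le\|g\|_X.
\end{equation}
In particular, conditional expectations do not increase r.i. norms.

Let $E_tf(s)=f(s/t)$, $s\in I$, and let $h_X(t)$ be the norm of $E_t$ on $X$. Then $h_X(t)\le\max(1,t)$, and hence, for $0<c\le1$,
\begin{equation}\label{eq:dil}
\lambda_f\ge c\lambda_g\ \Longrightarrow\ \|g\|_X\le c^{-1}\|f\|_X.
\end{equation}
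Also $\varphi_X(t)\le h_X(t/s)\varphi_X(s)$ for $0<s\le t\le1$. Let $\underline\alpha_X\le\overline\alpha_X$ be the Boyd indices of $X$. If $\alpha<\underline\alpha_X$, then $h_X(t)\lesssim t^\alpha$ for $t\le1$; if $\beta>\overline\alpha_X$, then $h_X(t)\lesssim t^\beta$ for $t\ge1$. When $\underline\alpha_X>0$, the operator $Qf(t)=\int_t^1f(s)\,ds/s$ is bounded on $X$, and its adjoint $Pw(t)=t^{-1}\int_0^tw$ is bounded on $X'$.

We consider the Lorentz spaces $L^{p,q}$ with $1<p<\infty$ and $1\le q\le\infty$, or with $p=q\in\{1,\infty\}$. Both of their Boyd indices equal $1/p$. The functional $\|f\|_{p,q}=\|t^{1/p}f^*(t)\|_{L^q(I,dt/t)}$ is equivalent to an r.i. norm, and it is one if $q\le p$. For $p<\infty$,
\begin{equation}\label{eq:lor}
\|f\|_{p,q}^p=C_{p,q}\,\|\tau^p\lambda_f(\tau)\|_{L^{q/p}((0,\infty),d\tau/\tau)}.
\end{equation}

Our optimal spaces will come from the following standard duality argument (compare \cite{KP}).

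\begin{lemma}\label{lem:hull}
Let $\mathcal A$ be a bounded subset of $L^1(I)$ containing a nonzero function. Then
\[
\|w\|_{\Lambda_{\mathcal A}}=\sup_{g\in\mathcal A}\int_0^1w^*g^*
\]
is an r.i. norm. The set $\mathcal A$ is bounded in an r.i. space $Z$ if and only if $Z'\hr\Lambda_{\mathcal A}$, that is, if and only if $(\Lambda_{\mathcal A})'\hr Z$.
\end{lemma}

\begin{proof}
Each functional $w\mapsto\int w^*g^*$ is subadditive and monotone, and has the Fatou property. The supremum is finite for $w=1$, and it is at least $\|g\|_1\|w\|_1$ for each $g\in\mathcal A$, by Chebyshev's integral inequality. Finally, $\sup_{g\in\mathcal A}\|g\|_Z=\sup_{\|w\|_{Z'}\le1}\|w\|_{\Lambda_{\mathcal A}}$.
\end{proof}

\section{Mixed norm spaces}\label{sec:mixed}

In this section we describe the distribution functions of the elements of $\R(X,Y)$. For $x\in I^n$, let $\widehat x_k\in I^{n-1}$ be $x$ with its $k$th coordinate deleted. A \emph{$k$-line} is a segment in $I^n$ on which $\widehat x_k$ is fixed and $x_k$ runs over $I$.

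\begin{definition}\label{def:mixed}
Let $X(I^{n-1})$ and $Y(I)$ be r.i. spaces, and put $\psi_k(f,Y)(\widehat x_k)=\|f(\widehat x_k,\cdot)\|_Y$. The space $\R(X,Y)$ consists of the measurable functions $f$ on $I^n$ with
\[
\|f\|_{\R(X,Y)}=\sum_{k=1}^n\|\psi_k(f,Y)\|_X<\infty.
\]
\end{definition}

Let $\mathcal F$ be the class of convex functions $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$.

\begin{definition}\label{def:hat}
For an r.i. space $Y$ and $\Phi\in\mathcal F$, let $M_Y(\Phi)=\sup_{\|g\|_Y\le1}\int_I\Phi(|g|)$. The Orlicz envelope $\hY$ is the space whose closed unit ball is
\[
\Bigl\{f:\ \int_I\Phi(|f|)\le M_Y(\Phi)\ \text{ for every }\Phi\in\mathcal F\Bigr\}.
\]
\end{definition}

This set is convex, solid, rearrangement invariant and stable under increasing limits of nonnegative functions. It contains the unit ball of $Y$, and it is bounded in $L^1$ (take $\Phi(x)=x$). So $\hY$ is an r.i. space and $\|f\|_{\hY}\le\|f\|_Y$. Clearly $Y_1\hr Y_2$ implies $\hY_1\hr\hY_2$. The choices $\Phi(x)=x^p$ and $\Phi(x)=(x-1)_+$ show that $\widehat{L^p}=L^p$ isometrically, $1\le p\le\infty$.

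Spaces normed by a supremum of Orlicz norms are the $D$-convex spaces, introduced by Kalton and studied by Montgomery-Smith and Semenov \cite{MS1,MS2}. The link between such norms and averages of distribution functions, which underlies Lemma~\ref{lem:mixture}, comes from that theory.

\begin{lemma}\label{lem:hat}
Let $Y$ be an r.i. space and $0<t\le1$. Then:
\begin{enumerate}[(i)]
\item $\varphi_Y(t)f^{**}(t)\le2\|f\|_{\hY}$;
\item $h_{\hY}(t)\le h_Y(t)$;
\item $\hY$ is the intersection of all Orlicz spaces containing $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|f\|_{\hY}\le1$.

(i) Take $\Phi(x)=(x-1/\varphi_Y(t))_+$. If $\|g\|_Y\le1$, then \eqref{eq:marc} gives $\int\Phi(|g|)\le\int_0^tg^*\le t/\varphi_Y(t)$. Hence $tf^{**}(t)\le t/\varphi_Y(t)+\int\Phi(|f|)\le2t/\varphi_Y(t)$.

(ii) With $h=h_Y(t)$, and with suprema over $\|g\|_Y\le1$,
\[
\int\Phi\Bigl(\frac{|E_tf|}h\Bigr)=t\int\Phi\Bigl(\frac{|f|}h\Bigr)\le\sup_g\,t\int\Phi\Bigl(\frac{|g|}h\Bigr)=\sup_g\int\Phi\Bigl(\frac{|E_tg|}h\Bigr)\le M_Y(\Phi).
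\]

(iii) A Young function $\Psi$, possibly taking the value $\infty$, is an increasing limit of elements of $\mathcal F$. So if $\int\Psi(|g|/C)\le1$ on the unit ball of $Y$, the same holds on that of $\hY$. Conversely, if $u\notin\hY$, there are $\Phi_m\in\mathcal F$ with $M_Y(\Phi_m)\le1<\int\Phi_m(4^{-m}|u|)$. Let $\Psi=\sum_{m\ge1}2^{-m}\Phi_m$. Then $Y\subset L^\Psi$, while $\int\Psi(|u|/C)\ge2^m/C$ whenever $4^m\ge C$. Thus $u\notin L^\Psi$.
\end{proof}

The next lemma writes the distribution of a function of $\hY$ as an average of distributions of functions of $Y$. Let $\mathcal I$ be a countable set, and fix real numbers $y_i\ge1/\varphi_Y(1)$, $i\in\mathcal I$. For $b\in[0,1]^{\mathcal I}$ with $\sum b_i\le1$, let $u_b=\sum y_i\chi_{B_i}$, where the $B_i\subset I$ are disjoint and $|B_i|=b_i$. Let $K$ be the set of those $b$ for which $\|u_b\|_Y\le1$.

\begin{lemma}\label{lem:mixture}
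If $m\in[0,1]^{\mathcal I}$, $\sum m_i\le1$ and $\|u_m\|_{\hY}\le1/2$, then there is a Borel map $b:[0,1)\to K$ such that $\int_0^1b_i(s)\,ds=m_i$ for all $i\in\mathcal I$.
\end{lemma}

\begin{proof}
By the Fatou property, $K$ is closed in $[0,1]^{\mathcal I}$, so it is compact and metrizable. Every Borel probability measure on $K$ is therefore the image of Lebesgue measure under a Borel map, and it suffices to show that $m$ is the barycenter of such a measure.

These barycenters form a compact convex subset of $\mathbb R^{\mathcal I}$ containing $K$. If $m$ is not among them, the Hahn--Banach theorem gives a finitely supported family $(z_i)$ with
\begin{equation}\label{eq:sep}
A:=\sup_{b\in K}\sum z_ib_i<\sum z_im_i.
\end{equation}
Setting some coordinates equal to zero preserves $K$. So replacing $z_i$ by $(z_i)_+$ does not change $A$, and we may assume $z_i\ge0$. Define
\[
\phi(x)=\max\{z_i/y_i:\ y_i\le x\},\qquad\Phi(x)=\int_0^x\phi,
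\]
with $\max\emptyset=0$. Since $\phi$ is nondecreasing, we have $\Phi\in\mathcal F$, $\Phi(x)\le x\phi(x)$ and $\Phi(2y_i)\ge z_i$.

Let $g\ge0$ with $\|g\|_Y\le1$. Split $\{\phi(g)>0\}$ into disjoint sets $U_i$, only finitely many of them nonempty, so that $g\ge y_i$ and $\phi(g)=z_i/y_i$ on $U_i$. Put $b_i=y_i^{-1}\int_{U_i}g$. By \eqref{eq:marc}, $\sum b_i\le\varphi_Y(1)\|g\|_1\le1$. For $\tau\ge0$,
\[
\int(u_b-\tau)_+=\sum_i\int_{U_i}g\,(1-\tau/y_i)_+\le\int(g-\tau)_+,
\]
so $b\in K$ by \eqref{eq:HLP}. It follows that $\int\Phi(g)\le\int g\phi(g)=\sum z_ib_i\le A$. Thus $M_Y(\Phi)\le A$, and
\[
\sum z_im_i\le\int\Phi(2u_m)\le M_Y(\Phi)\le A,
\]
which contradicts \eqref{eq:sep}.
\end{proof}

Using the functions $u_{b(s)}$ as sections would control one direction only. The following construction controls all of them. The product formula \eqref{eq:rho} in its proof is modelled on the random graphs with given expected degrees of Chung and Lu \cite{CL}.

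\begin{lemma}\label{lem:cube}
Let $\delta=1/(2n(n-1))$ and $\gamma=2^\delta-1$. Let $0<r\le1$ and let $g\in\hY$ satisfy $\lambda_g(0)\le r$. Then there is $f\ge0$, vanishing outside $(0,r)^n$, such that
\[
\lambda_f\ge\tfrac14\gamma^nr^{n-1}\lambda_g\qquad\text{and}\qquad\psi_k(f,Y)\le6\|g\|_{\hY},\quad k=1,\dots,n.
\]
\end{lemma}

\begin{proof}
We may assume $\|g\|_{\hY}=1/2$. For $i\ge1$ let $y_i=g^*(2^{1-i}r)$ and $m_i=2^{-i}r$, and let $\mathcal I=\{i:y_i\ge1/\varphi_Y(1)\}$. Since $g^*\ge y_i$ on $(2^{-i}r,2^{1-i}r)$, Lemma~\ref{lem:mixture} applies to $(m_i)_{i\in\mathcal I}$ and yields a map $b:[0,1)\to K$. The functions $\beta_i=b_i/m_i$ have integral $1$. We split $\mathcal I$ into
\[
\mathcal I_1=\bigl\{i\in\mathcal I:\ \sup\beta_i\le2^{i/(2n)}\bigr\},\qquad\mathcal I_2=\mathcal I\setminus\mathcal I_1,
\]
and construct a set $G_i\subset I^n$ for each $i\in\mathcal I$.

\emph{The indices in $\mathcal I_1$.} Take Borel maps $\pi_0,\dots,\pi_n:I\to[0,1)$ that are independent and uniformly distributed, and set
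\[
\xi_l(x)=\sum_{1\le\nu\le n,\ \nu\ne l}\pi_l(x_\nu)\pmod 1,\qquad l=0,\dots,n.
\]
Each $\xi_l$ is uniformly distributed in $[0,1)$. On a $k$-line, $\xi_k$ is constant, and for $l\ne k$ the function $\xi_l$ is a translate of $\pi_l(x_k)$ modulo $1$. Hence the $\xi_l$ with $l\neq k$ are independent and uniformly distributed on that line. For $i\in\mathcal I_1$ let
\begin{equation}\label{eq:rho}
\rho_i(x)=\frac{2^{-i}}3\prod_{l=1}^n\beta_i(\xi_l(x))\le\frac{2^{-i/2}}3.
\end{equation}
As $\sum_{i\ge1}2^{-i/2}<3$, there are disjoint intervals $[d_i,d_i+2^{-i/2}/3)\subset[0,1)$. The sets
\[
G_i=\{x\in I^n:\ d_i\le\xi_0(x)<d_i+\rho_i(x)\},\qquad i\in\mathcal I_1,
\]
are then disjoint. By independence, a $k$-line meets $G_i$ in a set of measure
\begin{equation}\label{eq:section}
\frac{2^{-i}}3\beta_i(\xi_k)=\frac{b_i(\xi_k)}{3r}.
\end{equation}
In particular, $|G_i|=2^{-i}/3\ge\gamma^n2^{-i}$.

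\emph{The indices in $\mathcal I_2$.} Put $l_i=\gamma2^{-\delta i}$ and $\mu_i=\gamma2^{-i+i/(2n)}$, so that $\mu_i\le l_i$ and $\sum_{i\ge1}l_i=1$. For $i\in\mathcal I_2$ there is $s$ with $b_i(s)>r\mu_i$. Since $b(s)\in K$,
\begin{equation}\label{eq:peak}
y_i\varphi_Y(r\mu_i)\le1.
\end{equation}
Choose disjoint intervals $L_i\subset I$ of length $l_i$, and let
\[
G_i=\{x\in L_i^n:\ (x_1+\dots+x_n)\bmod l_i\in[0,\mu_i)\},\qquad i\in\mathcal I_2.
\]
A $k$-line meets at most one of the cubes $L_i^n$, and if it meets $L_i^n$ then it meets $G_i$ in a set of measure $\mu_i$. Thus $|G_i|=l_i^{n-1}\mu_i=\gamma^n2^{-i}$.

\emph{Conclusion.} Let $f=f_0+f_1+f_2$, where
\[
f_0=\frac{\chi_{(0,r)^n}}{\varphi_Y(1)},\qquad f_1=\sum_{i\in\mathcal I_1}y_i\chi_{rG_i},\qquad f_2=\sum_{i\in\mathcal I_2}y_i\chi_{rG_i}.
\]
Clearly $\psi_k(f_0,Y)\le1$. By \eqref{eq:section}, the rearrangement of each section of $f_1$ is at most $u_{b(s)}^*$ for some $s$, so $\psi_k(f_1,Y)\le1$. By \eqref{eq:peak}, $\psi_k(f_2,Y)\le1$. Hence $\psi_k(f,Y)\le3=6\|g\|_{\hY}$.

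For every $i\ge1$ we have $|\{f\ge y_i\}|\ge\gamma^n2^{-i}r^n$; when $i\notin\mathcal I$ this is due to $f_0$. Given $\tau$ with $\lambda_g(\tau)>0$, choose $i\ge2$ with $2^{1-i}r<\lambda_g(\tau)\le2^{2-i}r$. Then $y_i>\tau$, and so $\lambda_f(\tau)\ge\gamma^n2^{-i}r^n\ge\frac14\gamma^nr^{n-1}\lambda_g(\tau)$.
\end{proof}

We can now define the one-dimensional model of $\R(X,Y)$. For $j\ge0$ let
\[
a_j=2^{-j(n-1)},\qquad A_j=[a_{j+1},a_j),\qquad J_j=[2^{-(j+1)n},2^{-jn}).
\]
Both $(A_j)$ and $(J_j)$ are partitions of $I$, and $|A_j|\ge a_{j+1}$, $|J_j|\ge2^{-jn-1}$.

\begin{definition}\label{def:T}
For a measurable function $g$ on $I$ and an r.i. space $V$, let
\[
D_jg(u)=(g\chi_{J_j})(a_ju),\quad u\in I,\qquad\text{and}\qquad T_Vg=\sum_{j\ge0}\|D_jg\|_V\,\chi_{A_j}.
\]
\end{definition}

Note that $D_jg$ vanishes outside $(0,2^{-j})$ and that $\lambda_{D_jg}=a_j^{-1}\lambda_{g\chi_{J_j}}$.

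\begin{theorem}\label{thm:main}
There is $c_n\in(0,1)$, depending only on $n$, such that the following holds for all r.i. spaces $X(I^{n-1})$ and $Y(I)$.
\begin{enumerate}[(i)]
\item For every $f\in\R(X,Y)$ there is $g$ on $I$ with
\[
\lambda_g=\tfrac12\lambda_f,\qquad\|T_{\hY}g\|_X\le2^{n-1}\|f\|_{\R(X,Y)}.
\]
\item For every $g$ on $I$ with $T_{\hY}g\in X$ there is $f$ on $I^n$ with
\[
\lambda_f=c_n\lambda_g,\qquad\|f\|_{\R(X,Y)}\le6n\|T_{\hY}g\|_X.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $\psi_k=\psi_k(f,Y)$. Let $\Pi_{k,0}=I^{n-1}$ and $\Pi_{k,j}=\{\psi_k>\psi_k^*(a_j)\}$ for $j\ge1$. These sets decrease with $j$, and $|\Pi_{k,j}|\le a_j$. By the Loomis--Whitney inequality \cite{LW}, the set $C_j=\{x\in I^n:\widehat x_k\in\Pi_{k,j}\text{ for all }k\}$ satisfies
\[
|C_j|\le\prod_{k=1}^n|\Pi_{k,j}|^{1/(n-1)}\le2^{-jn}.
\]
So the sets $S_j=C_j\setminus C_{j+1}$ partition $I^n$ up to a null set, and $|S_j|\le2|J_j|$. We may therefore define $g$ on each $J_j$ so that $\lambda_{g\chi_{J_j}}=\frac12\lambda_{f\chi_{S_j}}$. Then $\lambda_g=\frac12\lambda_f$.

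Fix $j$, and put $\eta_k=\psi_k^*(a_{j+1})$ and $\eta=\sum_k\eta_k$. Each $x\in S_j$ has $\widehat x_k\in\Pi_{k,j}\setminus\Pi_{k,j+1}$ for some $k$, and $\psi_k\le\eta_k$ on this set. We claim that $\|D_jg\|_{\hY}\le\eta$. If $\eta=0$, then $f=0$ a.e. on $S_j$ and the claim is trivial. Otherwise, let $\Phi\in\mathcal F$ with $M_Y(\Phi)<\infty$. By convexity, the integral of $\Phi(|f|/\eta)$ over a $k$-line with $\psi_k\le\eta_k$ is at most $(\eta_k/\eta)M_Y(\Phi)$. Hence
\[
\int_I\Phi\Bigl(\frac{|D_jg|}\eta\Bigr)=\frac1{2a_j}\int_{S_j}\Phi\Bigl(\frac{|f|}\eta\Bigr)\le\frac1{2a_j}\sum_{k=1}^n|\Pi_{k,j}|\frac{\eta_k}\eta M_Y(\Phi)\le M_Y(\Phi),
\]
which proves the claim. It follows that $T_{\hY}g(s)\le\sum_k\psi_k^*(2^{1-n}s)$ for $s\in I$, and we take norms in $X$.

(ii) Apply Lemma~\ref{lem:cube} to $(D_jg)^*(2\,\cdot)$ with $r=2^{-j-1}$, and translate the resulting function to the cube $(2^{-j-1},2^{-j})^n$. We get $f_j\ge0$ with $\psi_k(f_j,Y)\le6\|D_jg\|_{\hY}$ and
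\[
\lambda_{f_j}\ge\frac{\gamma^n}4\,\frac{a_{j+1}}{2a_j}\,\lambda_{g\chi_{J_j}}=c_n\lambda_{g\chi_{J_j}},\qquad c_n=2^{-n-2}\gamma^n.
\]
Let $F=\sum_jf_j$. The cubes are disjoint, so $\lambda_F\ge c_n\lambda_g$. Their projections along the $k$th axis are also disjoint, and have measures $a_{j+1}\le|A_j|$. So $\psi_k(F,Y)^*\le6(T_{\hY}g)^*$, and $\|F\|_{\R(X,Y)}\le6n\|T_{\hY}g\|_X$.

Finally, write $F=F^*\circ\sigma$ with $\sigma:I^n\to I$ measure preserving. The function $f=g^*(\sigma/c_n)$ satisfies $0\le f\le F$ a.e. and $\lambda_f=c_n\lambda_g$.
\end{proof}

\section{Embeddings between mixed norm spaces}\label{sec:between}

Our first application concerns the embedding
\begin{equation}\label{eq:between}
\R(X,Y)\hr\R(W,L^1),
\end{equation}
which we reduce to a problem in one dimension less. We write $\R^{(n-1)}(X,Y)$ and $T_V^{(n-1)}$ for the objects of Definitions~\ref{def:mixed} and \ref{def:T} with $n-1$ in place of $n$, and we agree that $\R^{(1)}(X,Y)=Y$.

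\begin{lemma}\label{lem:descent}
The embedding \eqref{eq:between} holds if and only if
\[
X(I^{n-1})\cap\R^{(n-1)}(X,Y)\hr W(I^{n-1}).
\]
\end{lemma}

\begin{proof}
Given $F$ on $I^{n-1}$, let $f(x)=F(\widehat x_n)$. Then $\psi_n(f,Y)=\varphi_Y(1)|F|$ and $\psi_n(f,L^1)=|F|$. For $k<n$, the function $\psi_k(f,Y)$ is equimeasurable with $\psi_k(F,Y)$ (it is the constant $\|F\|_Y$ if $n=2$). This proves necessity.

Conversely, let $f\in\R(X,Y)$ and $F=\psi_n(f,L^1)$. By \eqref{eq:marc}, $\varphi_Y(1)F\le\psi_n(f,Y)$. For $k<n$, Minkowski's integral inequality gives $\psi_k(F,Y)\le\int_I\psi_k(f,Y)\,dx_n$, and the right-hand side is a conditional expectation of $\psi_k(f,Y)$. Thus
\[
\|F\|_W\lesssim\|F\|_X+\|F\|_{\R^{(n-1)}(X,Y)}\lesssim\|f\|_{\R(X,Y)}.
\]
The other directions are symmetric.
\end{proof}

For $n=2$, then, \eqref{eq:between} is equivalent to $X\cap Y\hr W$. In higher dimensions we have the following.

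\begin{theorem}\label{thm:between}
Let $n\ge3$ and let $X$, $Y$ and $W$ be r.i. spaces. Then \eqref{eq:between} holds if and only if
\begin{equation}\label{eq:between2}
\|g\|_W\lesssim\|g\|_X+\|T^{(n-1)}_{\hY}g\|_X
\end{equation}
for all measurable $g$ on $I$. The smallest such $W$ is $(\Lambda_{\mathcal A})'$, where $\mathcal A$ is the set of functions for which the right-hand side of \eqref{eq:between2} is at most $1$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:descent} with Theorem~\ref{thm:main} in dimension $n-1$. In both parts of that theorem the two distribution functions are proportional, so by \eqref{eq:dil} the two functions have comparable norms in $X$ and in $W$. The last statement follows from Lemma~\ref{lem:hull}.
\end{proof}

Closed formulas for the smallest $W$ are given in Remark~\ref{rem:W}.

\section{Fournier embeddings}\label{sec:fournier}

We turn to the embedding
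\begin{equation}\label{eq:emb}
\R(X,Y)\hr Z(I^n).
\end{equation}
We first characterize it. Then, with $Y$ fixed, we look for the largest $X$ when $Z$ is given, and for the smallest $Z$ when $X$ is given. The associate space of $\hY$ is denoted by $\hY'$.

\subsection{Necessary and sufficient conditions}

\begin{lemma}\label{lem:dual}
Let $X$ and $V$ be r.i. spaces and $\kappa=1-2^{1-n}$. For every measurable $v$ on $I$,
\[
\|T_{V'}v\|_{X'}=\kappa\sup\Bigl\{\int_I|gv|:\ \|T_Vg\|_X\le1\Bigr\}.
\]
\end{lemma}

\begin{proof}
Since $|A_j|=\kappa a_j$, we have $\kappa\int|gv|=\sum_j|A_j|\int|D_jg\,D_jv|$. The restrictions of $g$ to the $J_j$ can be chosen independently. So, for $h\ge0$ constant on each $A_j$, the supremum of this sum over all $g$ with $T_Vg\le h$ equals $\int h\,T_{V'}v$. The supremum of the latter over such $h$ with $\|h\|_X\le1$ is $\|T_{V'}v\|_{X'}$, because averaging over the $A_j$ does not increase the norm of $X$.
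\end{proof}

\begin{theorem}\label{thm:reduction}
For any r.i. spaces $X(I^{n-1})$, $Y(I)$ and $Z(I^n)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\R(X,Y)\hr Z(I^n)$;
\item $\|g\|_Z\lesssim\|T_{\hY}g\|_X$ for all measurable $g$ on $I$;
\item $\|T_{\hY'}v\|_{X'}\lesssim\|v\|_{Z'}$ for all measurable $v$ on $I$.
\end{enumerate}
The three best constants are comparable, with factors depending only on $n$.
\end{theorem}

\begin{proof}
Suppose (i) holds with constant $C$. Given $g$ with $T_{\hY}g\in X$, take $f$ from Theorem~\ref{thm:main}(ii). By \eqref{eq:dil}, $\|g\|_Z\le c_n^{-1}\|f\|_Z\le6nc_n^{-1}C\|T_{\hY}g\|_X$.

Suppose (ii) holds with constant $C$. Given $f\in\R(X,Y)$, take $g$ from Theorem~\ref{thm:main}(i). Then $\|f\|_Z\le2\|g\|_Z\le2^nC\|f\|_{\R(X,Y)}$.

By Lemma~\ref{lem:dual}, both (ii) and (iii) say that $\int|gv|\lesssim\|T_{\hY}g\|_X\|v\|_{Z'}$.
\end{proof}

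\begin{remark}{\rm
For $Y=L^\infty$, condition (ii) reduces to the one in \eqref{eq:CS}. Indeed, $t\mapsto t^{1/n'}$ maps $J_j$ onto $A_j$. If $g(t)=h^*(t^{1/n'})$, then $T_{L^\infty}g(s)\le h^*(2^{1-n}s)$. If $g$ is arbitrary and $h=T_{L^\infty}g$, then $|g(t)|\le h^*(2^{1-n}t^{1/n'})$ a.e.}
\end{remark}

\begin{corollary}\label{cor:infty}
$\R(L^\infty,Y)\hr Z(I^n)$ if and only if $\hY\hr Z$. Consequently, two inner spaces $Y_1$ and $Y_2$ satisfy \eqref{eq:emb} for the same pairs $(X,Z)$ if and only if $\hY_1=\hY_2$.
\end{corollary}

\begin{proof}
Fubini's theorem and Definition~\ref{def:hat} give $\|f\|_{\hY}\le\|\psi_n(f,Y)\|_\infty$. The converse follows from Lemma~\ref{lem:cube} with $r=1$ and \eqref{eq:dil}. The second assertion follows from the first and from Theorem~\ref{thm:reduction}.
\end{proof}

\begin{corollary}\label{cor:hatlorentz}
If $Y=L^{p,q}$, then $\hY=L^{p,\max(p,q)}$.
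\end{corollary}

\begin{proof}
We may assume $1<p<\infty$. Let $q\ge p$. The distribution function of $f$ on $I^n$ is the average of those of its sections. So \eqref{eq:lor} and Minkowski's inequality in $L^{q/p}$ give $\R(L^\infty,Y)\hr Y$, and $\hY=Y$ by Corollary~\ref{cor:infty}.

Let $q<p$. Then $\hY\hr\widehat{L^p}=L^p$. Normalize $Y$ so that $\varphi_Y(t)=t^{1/p}$. For $x\ge1$ the function $x\chi_{(0,x^{-p})}$ has norm $1$, so $\Phi(x)\le M_Y(\Phi)\max(1,x^p)$ for all $x\ge0$ and $\Phi\in\mathcal F$. If $\|f\|_p\le1$, then $\int\Phi(|f|/2)\le\frac12\int\Phi(|f|)\le M_Y(\Phi)$. Thus $L^p\hr\hY$.
\end{proof}

In particular, $\hY$ cannot be replaced by $Y$ in Theorem~\ref{thm:reduction}. For $X=L^\infty$ and $Y=Z=L^{p,1}$, $1<p<\infty$, we have $\|g\|_Z\le\sum_ja_j^{1/p}\|D_jg\|_Y\lesssim\|T_Yg\|_X$, but \eqref{eq:emb} fails.

\subsection{The optimal domain problem}

\begin{theorem}\label{thm:domain}
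Let $Y(I)$ and $Z(I^n)$ be r.i. spaces. There is an r.i. space $X$ satisfying \eqref{eq:emb} if and only if $\hY\hr Z$. In that case
\[
\|h\|_{X_{Z,Y}}=\sup_{\|v\|_{Z'}\le1}\int_0^1h^*\,(T_{\hY'}v)^*
\]
is an r.i. norm, and \eqref{eq:emb} holds if and only if $X\hr X_{Z,Y}$. Thus $\R(X_{Z,Y},Y)$ is the largest domain with inner space $Y$.
\end{theorem}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:infty}, since $L^\infty\hr X$ for every $X$. Let $\mathcal B=\{T_{\hY'}v:\|v\|_{Z'}\le1\}$. By Theorem~\ref{thm:reduction}, \eqref{eq:emb} holds exactly when $\mathcal B$ is bounded in $X'$. If $\hY\hr Z$, the choice $X=L^\infty$ shows that $\mathcal B$ is bounded in $L^1$. Now apply Lemma~\ref{lem:hull}, noting that $X_{Z,Y}=\Lambda_{\mathcal B}$.
\end{proof}

For $Y=L^\infty$ the condition $\hY\hr Z$ always holds. So the optimal domain exists for every $Z$, without the hypothesis $\overline\alpha_Z<1/n'$ of \cite[Theorem 5.3]{CS}.

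\subsection{The optimal range problem}

\begin{theorem}\label{thm:range}
Let $X(I^{n-1})$ and $Y(I)$ be r.i. spaces. The functional
\[
w\longmapsto\sup_{v^*=w^*}\|T_{\hY'}v\|_{X'}
\]
is an r.i. norm. Its associate space $Z_{\R(X,Y)}$ is the smallest r.i. space $Z$ satisfying \eqref{eq:emb}.
\end{theorem}

\begin{proof}
Let $\mathcal A=\{g:\|T_{\hY}g\|_X\le1\}$. This set contains a nonzero constant, and it is bounded in $L^1$ by Lemma~\ref{lem:dual} with $v=1$. By the same lemma, the functional in the statement equals $\kappa\|w\|_{\Lambda_{\mathcal A}}$. Apply Lemma~\ref{lem:hull} and Theorem~\ref{thm:reduction}.
\end{proof}

By Theorem~\ref{thm:reduction} and \eqref{eq:dil}, an r.i. space $Z$ coincides with $Z_{\R(X,Y)}$ as soon as it has these two properties:
\begin{enumerate}
\item[(R1)] $\|g\|_Z\lesssim\|T_{\hY}g\|_X$ for all $g$;
\item[(R2)] for each $f\in Z$ there is $g$ with $\frac12\lambda_f\le\lambda_g\le\lambda_f$ and $\|T_{\hY}g\|_X\lesssim\|f\|_Z$.
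\end{enumerate}
The space $Z=\hY$ always satisfies (R2): take $g$ supported in $J_0$ with $\lambda_g=\frac12\lambda_f$.

\begin{theorem}\label{thm:separated}
Let $X(I^{n-1})$ and $Y(I)$ be r.i. spaces.
\begin{enumerate}[(i)]
\item If $\overline\alpha_X<\underline\alpha_Y$, then $Z_{\R(X,Y)}=\hY$.
\item If $\overline\alpha_Y<\underline\alpha_X$, then $\|f\|_{Z_{\R(X,Y)}}\approx\bigl\|\varphi_Y(s^{1/(n-1)})f^*(s^{n'})\bigr\|_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Only (R1) needs proof. Since $g\chi_{J_j}=E_{a_j}D_jg$, Lemma~\ref{lem:hat}(ii) gives
\[
\|g\|_{\hY}\le\sum_jh_Y(a_j)\|D_jg\|_{\hY}\le\|T_{\hY}g\|_X\sum_j\frac{h_Y(a_j)}{\varphi_X(a_{j+1})}.
\]
The series converges, because $1/\varphi_X(t)\lesssim h_X(1/t)$ and $\overline\alpha_X<\underline\alpha_Y$.

(ii) Let $H_f(s)=\varphi_Y(s^{1/(n-1)})f^*(s^{n'})$. We have $H_f(s)\le2H_f(u)$ for $s/2\le u\le s$, and hence
\begin{equation}\label{eq:HQ}
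H_f(s)\lesssim QH_f(s/2).
\end{equation}
Define
\[
\|f\|_Z=\sup_{\|w\|_{X'}\le1}\int_0^1H_fw^*=\sup_{\|w\|_{X'}\le1}\int_0^1f^*(t)\,\frac{\varphi_Y(t^{1/n})}{n'\,t^{1/n}}\,w^*(t^{1/n'})\,dt.
\]
The weights multiplying $f^*$ are nonincreasing and bounded in $L^1$, so this is an r.i. norm by Lemma~\ref{lem:hull}. As $Pw^*$ is nonincreasing and $P$ is bounded on $X'$, \eqref{eq:HQ} gives
\begin{equation}\label{eq:HZ}
\|f\|_Z\le\|H_f\|_X\lesssim\|QH_f\|_X=\sup_{\|w\|_{X'}\le1}\int_0^1H_f\,Pw^*\lesssim\|f\|_Z.
\end{equation}

For (R2) take $g=f^*$. If $s\in A_j$, then
\[
T_{\hY}g(s)\le\varphi_Y(2^{-j})f^*(2^{-(j+1)n})\le2H_f(a_{j+1})\lesssim QH_f(2^{-n}s),
\]
and \eqref{eq:HZ} applies.

For (R1), choose $\overline\alpha_Y<\beta<\alpha<\underline\alpha_X$ and $\varepsilon>0$ with $(n-1+\varepsilon)\beta<(n-1)\alpha$. Let $\theta_i=(2^\varepsilon-1)2^{-\varepsilon i}$, so that $\sum_{i\ge1}\theta_i=1$. Fix $m\ge2$. The sets $J_j$ with $j\ge m$ have total measure $2^{-mn}$, and therefore
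\[
g^*(2^{1-mn})\le\max_{1\le i\le m}(g\chi_{J_{m-i}})^*(\theta_i2^{-mn})=\max_{1\le i\le m}(D_{m-i}g)^*(\theta_ia_i2^{-m}).
\]
Let $s\in A_m$. Then $(s/a_2)^{n'}\ge2^{1-mn}$ and $(s/a_2)^{1/(n-1)}\le2^{2-m}$. By Lemma~\ref{lem:hat}(i),
\[
H_g(s/a_2)\le4\varphi_Y(2^{-m})g^*(2^{1-mn})\le8\sum_{i=1}^mh_Y\Bigl(\frac1{\theta_ia_i}\Bigr)\|D_{m-i}g\|_{\hY}.
\]
Since $\|D_{m-i}g\|_{\hY}=T_{\hY}g(s/a_i)$, we obtain
\[
E_{a_2}H_g\lesssim\sum_{i\ge1}2^{i(n-1+\varepsilon)\beta}E_{a_i}T_{\hY}g.
\]
Now $h_X(a_i)\lesssim2^{-i(n-1)\alpha}$, so $\|g\|_Z\le\|H_g\|_X\lesssim\|E_{a_2}H_g\|_X\lesssim\|T_{\hY}g\|_X$.
\end{proof}

We apply this to Lorentz spaces. For Lebesgue spaces $X$ and $Y$, embeddings of the kind in part (ii) below are the subject of \cite{BF,Mi}, and for $Y=L^\infty$ see \cite{CS}.

\begin{corollary}\label{cor:lorentz}
Let $X=L^{p_1,q_1}$ and $Y=L^{p_2,q_2}$.
\begin{enumerate}[(i)]
\item If $p_1>p_2$, then $Z_{\R(X,Y)}=L^{p_2,\max(p_2,q_2)}$.
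\item If $p_1<p_2$ and $n/r=(n-1)/p_1+1/p_2$, then $Z_{\R(X,Y)}=L^{r,q_1}$. Moreover $X_{L^{r,q_1},Y}=X$, so the domain is optimal as well.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:separated}(i) and Corollary~\ref{cor:hatlorentz}. In case (ii), by \eqref{eq:HZ}, \eqref{eq:HQ} and Hardy's inequality,
\[
\|H_f\|_X\approx\|s^{1/p_1}QH_f(s)\|_{L^{q_1}(I,ds/s)}\approx\|s^{1/p_1}H_f(s)\|_{L^{q_1}(I,ds/s)}\approx\|f\|_{r,q_1}.
\]
For the last assertion, given $h$, let $g=\sum_j2^{j/p_2}h^*(a_j)\chi_{J_j}$. This function is nonincreasing, $T_{\hY}g\lesssim h^*$, and $\|g\|_{r,q_1}\approx\|(a_j^{1/p_1}h^*(a_j))_j\|_{\ell^{q_1}}\approx\|h\|_X$. By Theorem~\ref{thm:reduction}, $\R(X_1,Y)\hr L^{r,q_1}$ therefore implies $X_1\hr X$.
\end{proof}

The case $p_1=p_2$ remains. It is trivial if the common value is $1$ or $\infty$. Otherwise the optimal range need not be a Lorentz space.

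\begin{theorem}\label{thm:critical}
Let $1<p<\infty$, $X=L^{p,q_1}$, $Y=L^{p,q_2}$ and $q=\max(p,q_2)$.
\begin{enumerate}[(i)]
\item If $q_1\le p$, then $Z_{\R(X,Y)}=L^{p,q}$.
\item If $q_1>p$, then
\begin{equation}\label{eq:grand}
\|f\|_{Z_{\R(X,Y)}}\approx\Bigl\|\bigl(\log(e/t)\bigr)^{-1/p}\,\bigl\|s^{1/p}f^*(s)\bigr\|_{L^q((t,1),ds/s)}\Bigr\|_{L^{q_1}(I,dt/t)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:hatlorentz}, $\hY=L^{p,q}$. For $g$ on $I$ put $e_j=\|g\chi_{J_j}\|_{p,q}$ and $N_j=\|D_jg\|_{\hY}\approx a_j^{-1/p}e_j$. We have $(T_{\hY}g)^*\ge N_j$ on $A_{j+1}$, and $(T_{\hY}g)^*\le\sum_{i\le j}N_i$ on $A_j$. With Young's convolution inequality for sequences, this gives
\begin{equation}\label{eq:herz}
\|T_{\hY}g\|_X\approx\|(e_j)\|_{\ell^{q_1}}.
\end{equation}
Since $q\ge p$, \eqref{eq:lor} shows that $\|\cdot\|_{p,q}^p$ is countably subadditive on disjointly supported functions. So $\|g\|_{p,q}\le\|(e_j)\|_{\ell^p}$. If $q_1\le p$, this is (R1) for $Z=\hY$, and (i) follows.

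Now let $q_1>p$. Write $L(t)=\log(e/t)$ and $R_f(t)=\|s^{1/p}f^*(s)\|_{L^q((t,1),ds/s)}$, and let $G(f)$ be the right-hand side of \eqref{eq:grand}.

\emph{The functional $G$ is equivalent to a norm.} Since $L^{-1/p}\in L^{q_1}(I,dt/t)$, the functional $\|f\|_Z=G(f^{**})$ is an r.i. norm. For $0<\theta<1$ we have $L(\theta t)\le L(\theta)L(t)$ and $R_{f^*(\theta\cdot)}(t)\le\theta^{-1/p}R_f(\theta t)$. As $f^{**}=\int_0^1f^*(\theta\,\cdot)\,d\theta$, Minkowski's inequality gives
\[
G(f)\le\|f\|_Z\le G(f)\int_0^1\bigl(L(\theta)/\theta\bigr)^{1/p}d\theta\lesssim G(f).
\]

\emph{Property} (R1). Let $t\in J_m$ and $g_m=g\chi_{J_0\cup\dots\cup J_{m+1}}$. The functions $g$ and $g_m$ differ on a set of measure at most $t/2$, so $g^*(s)\le g_m^*(s/2)$ for $s>t$. Hence
\[
\frac{R_g(t)^p}{L(t)}\le\frac{2\|g_m\|_{p,q}^p}{L(t)}\lesssim\frac1{m+2}\sum_{j=0}^{m+1}e_j^p.
\]
All the $J_m$ have the same measure with respect to $dt/t$. Hardy's inequality in $\ell^{q_1/p}$ therefore gives $G(g)\lesssim\|(e_j)\|_{\ell^{q_1}}$, and we use \eqref{eq:herz}.

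\emph{Property} (R2). Let $f\in Z$. For $\nu\ge0$ put
\[
\Gamma_\nu=\{2^\nu-1,\dots,2^{\nu+1}-2\},\qquad t_\nu=2^{-n(2^{\nu+1}-2)},\qquad f_\nu=f^*\chi_{(t_{\nu+1},t_\nu)}.
\]
The sets $\Gamma_\nu$ partition the nonnegative integers, and $\Gamma_\nu$ has $2^\nu$ elements. If $j\in\Gamma_\nu$, then $t_\nu/2\le|J_j|$. So we can define $g$ on $J_j$ in such a way that $\lambda_{g\chi_{J_j}}=2^{-\nu-1}\lambda_{f_\nu}$. Then $\lambda_g=\frac12\lambda_f$.

Since $f_\nu^*(s)\le f^*(s+t_{\nu+1})$ and $q\ge p$, we have $\|f_\nu\|_{p,q}\le R_f(t_{\nu+1})$. By \eqref{eq:lor}, $e_j\le2^{-\nu/p}R_f(t_{\nu+1})$ for $j\in\Gamma_\nu$. On the interval $(t_{\nu+2},t_{\nu+1})$ we have $L\approx2^\nu$ and $R_f\ge R_f(t_{\nu+1})$, and the $dt/t$-measure of this interval is comparable to $2^\nu$. Therefore
\[
\|(e_j)_{j\in\Gamma_\nu}\|_{\ell^{q_1}}\le2^{\nu/q_1-\nu/p}R_f(t_{\nu+1})\lesssim\|L^{-1/p}R_f\|_{L^{q_1}((t_{\nu+2},t_{\nu+1}),dt/t)}.
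\]
Taking the $\ell^{q_1}$-norm in $\nu$ and using \eqref{eq:herz}, we get $\|T_{\hY}g\|_X\lesssim G(f)$.
\end{proof}

Two cases of \eqref{eq:grand} are familiar spaces. The grand Lebesgue space $L^{p)}$ has the norm $\sup_{0<\varepsilon<p-1}\bigl(\varepsilon\int|f|^{p-\varepsilon}\bigr)^{1/(p-\varepsilon)}$. Fiorenza and Karadzhov \cite{FK} proved that this norm is equivalent to $\sup_{0<t<1}(\log(e/t))^{-1/p}\bigl(\int_t^1f^*(s)^p\,ds\bigr)^{1/p}$.

\begin{corollary}
Let $1<p<\infty$ and $n\ge2$.
\begin{enumerate}[(i)]
\item If $1\le q\le p$, the smallest r.i. space containing $\R(L^{p,\infty},L^{p,q})$ is $L^{p)}(I^n)$.
\item The smallest r.i. space containing $\R(L^{p,q},L^{p,q})$ is $L^p(I^n)$ if $q\le p$. If $p<q\le\infty$, it is the Lorentz--Zygmund space defined by
\[
\bigl\|t^{1/p}(\log(e/t))^{1/q-1/p}f^*(t)\bigr\|_{L^q(I,dt/t)}<\infty.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
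Apply Theorem~\ref{thm:critical}. For (ii) with $q>p$, interchange the two integrals (or suprema) in \eqref{eq:grand}.
\end{proof}

\begin{remark}\label{rem:W}{\rm
Let $n\ge3$, and let $X$ and $Y$ be as in Theorem~\ref{thm:separated} or Theorem~\ref{thm:critical}. Let $Z$ be the optimal range given there, computed in dimension $n-1$. We proved that $Z$ satisfies (R1) and (R2), and the function $g$ in (R2) has $\|g\|_X\le\|f\|_X$. By Theorem~\ref{thm:between}, the smallest $W$ in \eqref{eq:between} is therefore $X\cap Z$. For example, if $p_1<p_2$, then
\[
\R(L^{p_1,q_1},L^{p_2,q_2})\hr\R(L^{r,q_1},L^1),\qquad\frac{n-1}r=\frac{n-2}{p_1}+\frac1{p_2},
\]
and $L^{r,q_1}$ cannot be replaced by a smaller r.i. space. For $p_1=1$ and $p_2=\infty$ this is \eqref{eq:AK}.}
\end{remark}

\end{document}
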